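\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\va}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\textbf{Existence and zero viscosity limit of steady flows near shear flows in long channels with no-slip boundary condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady 2D Navier-Stokes equations with viscosity $\va$ in the channel $(0,L)\times(0,2)$, with no-slip walls and inflow profile $\mu(y)$. Jiang and Zhou constructed solutions near $(\mu,0)$ when $L\ll1$ and $\mu$ is within $O(\va^{3/8+})$ of a Poiseuille-Couette profile. We remove both restrictions. For every positive $C^3$ profile that vanishes to first order on the stationary walls, unforced solutions near $(\mu,0)$ exist for all $1\le L\le c/\va$. This range is sharp: if $\mu'''\not\equiv0$, solutions converging to $(\mu,0)$ in $C^1$ exist if and only if $\va L\to0$. If $\mu$ lies in a fixed neighborhood of a Poiseuille-Couette profile, independent of $\va$, then solutions exist for all $L\ge1$, with uniform bounds. For each fixed $L>0$ we also obtain local uniqueness and the optimal rate $O(\va)$ in $L^2$, and we allow forces of size $\va^{5/6+}$.
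\end{abstract}

\section{Introduction}

A basic question in hydrodynamic stability is which inviscid flows persist at high Reynolds number. For steady flows that slip along a wall, this is the question of the validity of Prandtl's expansion; see \cite{GZ,GM,GI,IM}. In this paper we consider shear flows that already satisfy the no-slip condition, and we determine over what length of channel they persist.

In $\Omega=(0,L)\times(0,2)$ we study
\begin{equation}\label{NS}
\bu^\va\cdot\nabla\bu^\va+\nabla P^\va-\va\Delta\bu^\va=\mathbf f^\va,\qquad \dv\bu^\va=0,\qquad \bu^\va=(u^\va,v^\va),
\end{equation}
near the Euler flow $\bu_0=(\mu(y),0)$. The boundary conditions are those of Jiang and Zhou \cite{JZ}:
\begin{equation}\label{BC}
\begin{gathered}
u^\va=\mu,\ v^\va_x=0\ \text{ on }x=0;\qquad v^\va=\p_x\curl\bu^\va=0\ \text{ on }x=L;\\
\bu^\va=\bu_0\ \text{ on }y=0,2,
\end{gathered}
\end{equation}
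where $\curl(u,v)=u_y-v_x$. We call $\mu\in C^3([0,2])$ \emph{admissible} if
\begin{equation}\label{adm}
\mu(0)=0<\mu'(0),\quad \mu>0\text{ in }(0,2),\quad\text{and either }\ \mu(2)>0\ \text{ or }\ \mu(2)=0>\mu'(2).
\end{equation}
When $\mathbf f^\va=0$, the flow $\bu_0$ solves \eqref{NS} only if $\mu'''\equiv0$. The main examples are the Poiseuille-Couette profiles
\begin{equation}\label{PC}
U(y)=\alpha_1y+\alpha_2y(2-y),\qquad \alpha_1,\alpha_2\ge0,\quad\alpha_1+\alpha_2>0.
\end{equation}

Iyer and Zhou \cite{IZ} proved a zero viscosity limit in a short channel for profiles such that $\mu''/\mu$ vanishes to high order at the walls. The main theorem of \cite{JZ} gives an unforced solution of \eqref{NS}--\eqref{BC} when $L\ll1$ and $|\mu-U|_{C^4}\lesssim\va^{3/8+}$. Still for $L\ll1$, that paper also treats small degenerate perturbations of Couette flow, and forces within $O(\va^{11/8+})$ of $(-\va\mu'',0)$. Guo and Yang \cite{GY} use the same inflow and outflow conditions with a Navier condition of slip length $O(\va^{1/3})$. They construct steady states near symmetric profiles with $\mu'''/\mu$ bounded, either for $L\ll1$, or for fixed $L$ under concavity and further conditions. For Poiseuille flow in a periodic strip see \cite{JST,SWX}. Local uniqueness of Poiseuille-Couette flow in the infinite strip, for every flux, is proved in \cite{GGKRS}.

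\medskip\noindent{\sc Notation:} The symbols $\|\cdot\|$, $\|\cdot\|_\infty$ and $\ip\cdot\cdot$ refer to $L^2(0,2)$ and $L^\infty(0,2)$, \emph{in the variable $y$ only}. We put $\|g\|_j=\sum_{i\le j}\|\nabla^ig\|$ for $j=2,4$. A wall is \emph{stationary} if $\mu$ vanishes on it, and $m(y)$ is the distance to the stationary walls. Thus $\mu\simeq m$ by \eqref{adm}. Unless stated otherwise, the constants in $\lesssim$ and $\simeq$ are independent of $\va$ and $L$. We fix a smooth cut-off $0\le\chi\le1$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$.

\subsection{Main theorems}

Let $U_\mu$ be the polynomial of degree at most two that has the same wall values and the same integral as $\mu$.

\begin{theorem}\label{main.1}
Let $\mathbf f^\va=0$ and $L\ge1$. Assume one of the following:
\begin{itemize}
\item[(a)] $\mu$ is admissible and $\va L\le\alpha_0$;
\item[(b)] $\mu(0)=0$, $\mu(2)=2\alpha_1$, $|\mu-U|_{C^3}\le\alpha_0$ and $\va\le\alpha_0$, with no upper bound on $L$.
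\end{itemize}
Here $\alpha_0>0$ is a small constant. Then \eqref{NS}--\eqref{BC} has a solution $(\bu^\va,P^\va)\in H^3(\Omega)\times H^2(\Omega)$ with $|u^\va-\mu|\le\mu/2$. With $\ell=\min\{\va L,1\}$, it satisfies
\begin{gather}
\ell^{-\frac7{15}}\|\bu^\va-\bu_0\|_{L^\infty(\Omega)}+\ell^{-\frac1{18}}\|\nabla(\bu^\va-\bu_0)\|_{L^\infty(\Omega)}\le C\|\mu'''\|,\label{est1}\\
\va^{\frac12}\|\bu^\va-(U_\mu,0)\|_{L^2(\Omega)}\le C\|\mu'''\|.\label{est2}
\end{gather}
The constants $\alpha_0$ and $C$ depend only on $\mu$ in case (a), and only on $U$ in case (b).
\end{theorem}

Estimate \eqref{est2} says that in a channel much longer than $1/\va$ the flow relaxes to $(U_\mu,0)$. The next result shows that $1/\va$ is the exact threshold for the zero viscosity limit, among all solutions.

\begin{theorem}\label{main.2}
Let $\mu$ be admissible with $\mu'''\not\equiv0$, and let $\va_n\to0$, $L_n\ge1$. There exist unforced $H^3$ solutions $\bu_n$ of \eqref{NS}--\eqref{BC}, with viscosity $\va_n$ and length $L_n$, such that $|\bu_n-\bu_0|_{C^1}\to0$ if and only if $\va_nL_n\to0$.
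\end{theorem}

For fixed $L$ we can say more. For a perturbation $\bu=(u,v)$ we use a variant of the norm of \cite{JZ}:
\[
\|\bu\|_{\mathcal X}=\|\mu\nabla(v/\mu)\|_{L^2(\Omega)}+\va^{\frac12}\|\sqrt\mu\nabla^2(v/\mu)\|_{L^2(\Omega)}+\va^{\frac32}\|\bu\|_{H^3(\Omega)}+\|\mu(v/\mu)_y(0,\cdot)\|.
\]

\begin{theorem}\label{main.3}
Fix an admissible $\mu$, any $L>0$, and $0<\gamma<\frac16$. Let $\va$ be sufficiently small and $\|\mathbf f^\va\|_{H^2(\Omega)}\le\va^{5/6+\gamma}$. Then \eqref{NS}--\eqref{BC} has exactly one solution $\bu^\va\in H^3(\Omega)$ with $\|\bu^\va-\bu_0\|_{\mathcal X}\le\va^{5/6+\gamma/2}$. With $M=\va\|\mu'''\|+\|\mathbf f^\va\|_{H^2(\Omega)}$, it satisfies
\begin{equation}\label{est3}
\sum_{j=0}^3\va^{\frac j2}\|\bu^\va-\bu_0\|_{H^j(\Omega)}+\va^{\frac14}\|\bu^\va-\bu_0\|_{L^\infty(\Omega)}+\va^{\frac12}\|v^\va\|_{H^2(\Omega)}\le C(\mu,L,\gamma)M.
\end{equation}
If $\mathbf f^\va=0$ and $\mu'''\not\equiv0$, then also $\|\bu^\va-\bu_0\|_{L^2(\Omega)}\ge c(\mu,L)\,\va$ with $c(\mu,L)>0$.
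\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 1.1]{JZ} one has $M\lesssim\va^{11/8+}$, and \eqref{est3} contains the $L^\infty$ and $H^2$ bounds stated there. We do not estimate fourth derivatives of the velocity, and we do not recover the $L^\infty$ rate $O(\va)$ of \cite[Theorem 1.2]{JZ} for degenerate profiles. Uniqueness is proved only for fixed $L$, and the exponents in \eqref{est1} are not optimized.
\end{remark}

Let us comment on the proof, which uses no asymptotic expansion. Several ingredients are known. The quotient $q$ of the two velocity components and the multiplier $q_x$ come from Guo and Iyer \cite{GI} and are used in \cite{JZ}. The quotient of the stream function by the base flow is used in \cite{GZ,IM}. The positivity of the viscous form at Poiseuille-Couette flow goes back to McLeod; see \cite{GGKRS}. Hardy inequalities like Lemma \ref{hardy} appear in \cite{GI,GY,JZ}.

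In a long channel the problem is quasilinear, so we divide by the horizontal velocity of the solution itself. This leaves a cubic term, which we control by showing that $q$ is close to its averages in $x$. A second difficulty arises when both walls are stationary: the convective energy does not control the mean of $q$ in $y$, and this mean is forced at the inflow when $\mu''(0)\ne\mu''(2)$. We therefore use a weight that increases away from the inflow, and pay for it with two estimates of lower order. The averaging length $\va^{-1/6}$ is chosen slightly above the length $\va^{-1/7}$ of upstream influence found by Smith \cite{Smith}.

In Section 2 we reformulate the problem and derive the energy identity. Section 3 contains the uniform estimates. The main theorems are proved in Section 4.

\section{Reformulation and the energy identity}

\subsection{The equation for the quotient}

Write $\bu^\va=(\mu+\phi_y,-\phi_x)$. Then \eqref{BC} means that $\phi$ belongs to
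\[
\cH=\{\phi\in H^4(\Omega):\ \phi=\phi_y=0\text{ on }y=0,2;\ \ \phi=\phi_{xx}=0\text{ on }x=0;\ \ \phi_x=\phi_{xxx}=0\text{ on }x=L\}.
\]
We use the slow variable $t=\va x\in(0,T)$, where $T=\va L$. The operators $\nabla,\Delta,\dv$ keep their meaning in $(x,y)$, so that $\p_x=\va\p_t$. From now on, $\int$ without a differential means $\int_0^Tdt$, and $\iint$ means $\int_0^T\!\int_0^2dy\,dt$.

The curl of \eqref{NS}, divided by $\va$, is
\begin{equation}\label{vort}
\cL\phi+B(\phi,\phi)=\mu'''+\va^{-1}\curl\mathbf f^\va,
\end{equation}
where
\[
\cL\phi=\mu\Delta\phi_t-\mu''\phi_t-\Delta^2\phi,\qquad B(\phi_1,\phi_2)=\phi_{1y}\Delta\phi_{2t}-\phi_{2t}\Delta\phi_{1y}.
\]
Conversely, since $\Omega$ is simply connected, a solution $\phi\in\cH$ of \eqref{vort} gives a solution of \eqref{NS}--\eqref{BC} in $H^3\times H^2$.

For $\phi\in\cH$ and $\lambda\in[0,1]$ with $|\lambda\phi_y|\le\mu/2$, put
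\begin{equation}\label{defq}
u=\mu+\lambda\phi_y,\qquad z=\phi_t,\qquad q=z/u,\qquad G=\phi/\mu.
\end{equation}
By Hardy's inequality, $\phi/\mu$, $z/\mu$ and $\phi_y/\mu$ lie in the algebra $H^2(\Omega)$. Hence $q\in H^2(\Omega)$, and it depends continuously on $(\lambda,\phi)$. Both $q$ and $G$ vanish on the walls, and their gradients vanish on a moving wall. Also $q=0$ at $t=T$, and $u=\mu$ at $t=0$. The basic identity is
\begin{equation}\label{quot}
\cL\phi+\lambda B(\phi,\phi)=u\Delta z-z\Delta u-\Delta^2\phi=\dv(u^2\nabla q)-\Delta^2\phi .
\end{equation}
For a function $p(t,y)$ we define functions of $t$ by
\[
e_p=\|\mu\nabla p\|,\qquad d_p=\|\sqrt\mu\,\nabla^2p\|+e_p .
\]
The index is omitted when $p=q$.

\subsection{Preparation}

\begin{lemma}\label{hardy}
Let $g\in H^1(0,2)$, $0<\delta\le1$ and $K=\|\sqrt\mu g'\|+\delta^{-3/2}\|\mu g\|$. For $0<s\le\frac12$ and $-\frac12<r\le1$,
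\[
|g|\le C_s(\delta/\mu)^sK,\quad \|\mu^rg\|\le C_r\delta^{r+\frac12}K,\quad \|g\|_{L^1}\lesssim\delta K,\quad\|g\|_{L^4}^2\lesssim\delta^{\frac12}K^2.
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to work on the interval where $m=y$. At some point of $(\delta/2,\delta)$ we have $|g|\lesssim K$. Hence $|g(y)|\lesssim(1+\log(\delta/y))^{1/2}K$ for $y\le\delta$. For $y\ge\delta$ we use $\|\mu g\|\le\delta^{3/2}K$, and the second and third bounds follow. Next,
\[
yg^2\lesssim\|g\|^2+\|\sqrt\mu g\|\|\sqrt\mu g'\|\lesssim\delta K^2 .
\]
Together with the logarithmic bound, this gives the first and the last.
\end{proof}

Suppose that $p$ vanishes on the walls, and let $K_p=d_p+\delta^{-3/2}e_p$. The lemma with $g=\nabla p$ gives
\begin{equation}\label{H1}
|p|\lesssim\delta\sqrt{\frac{\mu}{\mu+\delta}}\,K_p,\qquad\|\sqrt\mu\nabla p\|\lesssim\delta K_p,\qquad\|\nabla p\|+\|\sqrt\mu\nabla p\|_\infty\lesssim\delta^{\frac12}K_p .
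\end{equation}
The choice $\delta=(e_p/d_p)^{2/3}$ yields
\begin{equation}\label{H2}
\|p\|_\infty+\|\sqrt\mu\nabla p\|\lesssim e_p^{2/3}d_p^{1/3},\qquad\|\sqrt\mu\nabla p\|_\infty\lesssim e_p^{1/3}d_p^{2/3}.
\end{equation}
We also use two standard inequalities. For an interval $I\subset[0,T]$,
\begin{equation}\label{trace}
\|g\|\lesssim\|\mu g_y\|+\|\mu g\|,\qquad\quad \sup_I\|g\|^2\le\frac1{|I|}\int_I\|g\|^2dt+\frac2\va\int_I\|g\|\|g_x\|dt .
\end{equation}
The term with $1/|I|$ may be dropped if $g(t,\cdot)=0$ for some $t\in I$.

Fix $\kappa=\frac1{1600}$ and $\nu=8\kappa=\frac1{200}$.

\begin{lemma}\label{pair}
Let $f,g\in H^1(0,2)$, with $\mu g=0$ at $y=0,2$. For $0<h\le1$,
\[
|\ip{f'}g|\lesssim\big(h^{-\nu}\|\mu^{\kappa-\frac12}f\|+h\|f'\|\big)\big(\|\sqrt\mu g'\|+\|\mu g\|\big).
\]
\end{lemma}
\begin{proof}
Let $\zeta=\mu/(\mu+h^4)$. Then $\ip{f'}g=\ip{f'}{(1-\zeta)g}-\ip f{\zeta g'+\zeta'g}$, and
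\[
1-\zeta\le h\mu^{-\frac14},\qquad\zeta\le h^{-4\kappa}\mu^\kappa,\qquad|\zeta'|\lesssim h^{-8\kappa}\mu^{2\kappa-1}.
\]
Now bound $\|\mu^{-1/4}g\|$ and $\|\mu^{\kappa-1/2}g\|$ by Lemma \ref{hardy} with $\delta=1$.
\end{proof}

\begin{lemma}\label{bih}
The map $\Delta^2:\cH\to L^2(\Omega)$ is an isomorphism. There are absolute constants $c_0,C>0$ such that
$\int\omega\|\phi\|_4^2\le C\int\omega\|\Delta^2\phi\|^2$
for all $\phi\in\cH$ and all weights $\omega(x)>0$ with $|\omega_x|\le c_0\omega$.
\end{lemma}
\begin{proof}
For $\xi\in\mathbb R$, the problem $(\p_y^2-\xi^2)^2\varphi=f$ with $\varphi=\varphi'=0$ at $y=0,2$ is uniquely solvable. Testing with $\varphi$ gives $(1+\xi^4)\|\varphi\|+(1+\xi^2)\|\varphi''\|\lesssim\|f\|$. The equation and interpolation then give $(1+|\xi|)^{4-j}\|\p_y^j\varphi\|\lesssim\|f\|$ for $j\le4$. Expanding in $\sin\xi x$, with $\xi=(n+\frac12)\pi/L$, proves the first claim.

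By the Fourier transform, the unweighted estimate also holds on $\mathbb R\times(0,2)$. Extend $\phi$ periodically to this strip, oddly across $x=0$ and evenly across $x=L$, and extend $\omega$ by even reflections. Apply the estimate to $\phi/\cosh(c_0(x-x_0))$. The commutators are absorbed if $c_0$ is small. Multiply the squared estimate by $\omega(x_0)$ and integrate in $x_0$ over a period. Since $\int_{\mathbb R}\omega(x_0)\cosh^{-2}(c_0(x-x_0))dx_0\simeq\omega(x)$, the result follows.
\end{proof}

\subsection{The energy identity}

Define the viscous form
\[
\fa[u,p]=\int_0^2\nabla^2(up):\nabla^2p\,dy-\big[(up)_{yy}p_y\big]_{y=0}^{y=2}.
\]

\begin{lemma}\label{identity}
For every smooth $w(t)$,
\begin{align}
\iint\big(\dv(u^2\nabla q)-\Delta^2\phi\big)(wq)_t={}&\int w\,\fa[u,q]-\frac12\iint w'u^2(3q_x^2+q_y^2)+\iint wuu_t|\nabla q|^2\nonumber\\
&+\frac w2\|\mu q_y\|^2\Big|_{t=0}+\frac w2\|uq_x\|^2\Big|_{t=T}+R_1+R_2,\label{energy}
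\end{align}
where
\begin{align*}
R_1&=\iint\big(-\va w''u^2qq_x+2\va w'\nabla z_x\cdot\nabla q+\va^2w''z_{xx}q\big),\\
R_2&=\Big(-\frac w2\|\mu q_x\|^2-\va w'\ip{\mu^2q}{q_x}+\ip{\va z_{xx}}{wq_x+\va w'q}\Big)\Big|_{t=0}.
\end{align*}
\end{lemma}
\begin{proof}
The convection terms follow from
\begin{gather*}
\ip{\dv(u^2\nabla q)}{q_t}=\frac12\frac d{dt}\int_0^2u^2(q_x^2-q_y^2)dy+\int_0^2uu_t|\nabla q|^2dy,\\
\iint\dv(u^2\nabla q)w'q=-\iint\big(w'u^2|\nabla q|^2+\va w''u^2qq_x\big)-\va w'\ip{\mu^2q}{q_x}\big|_{t=0}.
\end{gather*}
Let $p\in H^2$ vanish on the walls and at $t=T$. We have $\Delta\phi_{xx}\,p_t=\Delta z_x\,p_x$, and $\Delta\phi_y=0$ at $t=0$. Therefore
\begin{equation}\label{visc}
\iint\Delta^2\phi\,p_t=\iint\nabla\Delta z\cdot\nabla p .
\end{equation}
Since $z_{xy}=0$ at $t=0$ and $z_{xx}=0$ at $t=T$, a further integration by parts gives
\[
-\iint\Delta^2\phi\,p_t=\iint\nabla^2z:\nabla^2p-\int[z_{yy}p_y]_{y=0}^{y=2}+\va\ip{z_{xx}}{p_x}\big|_{t=0}.
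\]
Take $p=wq$.
\end{proof}

\begin{lemma}\label{form}
Let $0<\delta\le1$, $K=d+\delta^{-3/2}e$ and $b=\|\delta(\mu+\delta)^{-1/2}\nabla^3\phi\|$. For almost every $t$,
\begin{gather}
\|\mu^{-\frac12}q\nabla^2\phi_y\|+\|\mu^{-\frac12}\phi_{xy}\nabla q\|\lesssim bK,\label{prod}\\
\fa[u,q]\ge cd^2-C_*e^2-C\lambda bK^2,\qquad\fa[\mu,G]\ge cd_G^2-C_*e_G^2.\label{coer}
\end{gather}
In case (b) of Theorem \ref{main.1}, with $\alpha_0$ small, one can take $C_*=0$.
\end{lemma}
\begin{proof}
Integrating from the nearest stationary wall gives $|\phi_{xy}|\lesssim b\delta^{-1}\sqrt{\mu(\mu+\delta)}$. So \eqref{prod} follows from \eqref{H1}. By Lemma \ref{hardy} we also have
\begin{equation}\label{prod2}
\int_0^2|\phi_{yyy}||\nabla q|^2dy\lesssim b\delta^{-1}\big(\|\sqrt\mu\nabla q\|_\infty\|\nabla q\|+\delta^{\frac12}\|\nabla q\|_{L^4}^2\big)\lesssim bK^2 .
\end{equation}
Expand $\nabla^2(uq)$ and integrate the term $u_y\p_y|\nabla q|^2$ by parts. On a moving wall $q_y=0$, and on a stationary wall $(uq)_{yy}=2u_yq_y$. Hence
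\[
\fa[u,q]=\int_0^2\big(u|\nabla^2q|^2-u_{yy}|\nabla q|^2+2u_x\nabla q\cdot\nabla q_x+q\nabla^2u:\nabla^2q\big)dy-[u_yq_y^2]_{y=0}^{y=2}.
\]
The wall contribution is nonnegative, because $u\ge0$. By \eqref{prod} and \eqref{prod2},
\[
\fa[u,q]\ge\tfrac12\|\sqrt\mu\nabla^2q\|^2+\ip{\mu''}{qq_{yy}-|\nabla q|^2}-C\lambda bK^2 .
\]
By \eqref{H1}, the middle term is $O\big(\delta_0^{1/2}(d+\delta_0^{-3/2}e)^2\big)$ for every $\delta_0\in(0,1]$. A small $\delta_0$ gives \eqref{coer}.

In case (b) the middle term equals $2\alpha_2(\|q_y\|^2+\|\nabla q\|^2)+O(\alpha_0d^2)$. If $\alpha_2>0$, this supplies $e^2$. If $\alpha_2=0$, then $\nabla q=0$ at $y=2$, and so $e\lesssim\|\sqrt\mu\nabla^2q\|$. Thus $C_*=0$ is allowed. The proof for $\fa[\mu,G]$ is the same, with $\lambda=0$.
\end{proof}

\section{Estimates uniform in $\va$ and $L$}

In this section $L\ge1$, and either $T\le1$ or $C_*=0$. We consider a solution $\phi\in\cH$ of
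\begin{equation}\label{eq}
\dv(u^2\nabla q)-\Delta^2\phi=F,\qquad F=\lambda\mu'''(y),\quad\lambda\in[0,1],
\end{equation}
in the notation \eqref{defq}. In case (b), all constants below are uniform for $\mu$ near $U$.

Fix a smooth nondecreasing function $\rho_0$ with $\rho_0(t)=t$ for $t\le\frac14$ and $\rho_0=\frac12$ for $t\ge1$. Put
\[
\tau=\va^{5/6},\qquad\rho=\tau+\rho_0(t),\qquad W=\rho^{2/5},\qquad D_p=d_p+\rho^{-1/2}e_p,
\]
and let $b(t)$ be as in Lemma \ref{form} with $\delta=\rho(t)^{1/3}$. Define
\begin{gather*}
\cN^2=\int WD^2+\sup_{t_0\in[0,T]}\frac1\tau\int_{t_0}^{\min\{t_0+\tau,T\}}We^2dt+W\|\mu q_y\|^2\big|_{t=0}+W\|\mu q_x\|^2\big|_{t=T},\\
\cS=\cN+\sup_t\big(\|\nabla^2\phi\|_\infty+b\big),\qquad\cF=\|\mu'''\|\,\rho(T)^{1/60},\qquad Z=\cN+\cF .
\end{gather*}
Note that $|\phi_y|\le\mu/2$ as soon as $\nabla^2\phi$ is uniformly small. This section is devoted to the following a priori estimate.

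\begin{theorem}\label{apriori}
There are $\eta,\va_0,C>0$, independent of $\va,L,\lambda$, with the following property. If $\va\le\va_0$, $\cF\le\eta$, and $\phi$ solves \eqref{eq} with $\cS\le\eta$, then $\cS\le C\cF$.
\end{theorem}

We assume these hypotheses for the rest of the section. The implicit constants do not depend on the small numbers $\eta$ and $\va_0$. By \eqref{H1} and the choice of $\tau$, for $p$ vanishing on the walls,
\begin{equation}\label{scale}
e_p\le\rho^{\frac12}D_p,\qquad\|p\|_\infty\lesssim\rho^{\frac13}D_p,\qquad\va\rho^{-\frac76}\le\va\tau^{-\frac76}=\va^{\frac1{36}} .
\end{equation}
On an interval $I$ of length at most $3\tau$, the weight $\rho$ is comparable to a constant. There we can also use \eqref{H1} with $\delta=\tau^{1/3}$. Writing $k=\|\sqrt\mu\nabla q\|$, we get
\begin{equation}\label{block}
\int_IW\big(\tau^{-1}e^2+\tau^{-\frac23}\|q\|^2+\tau^{-\frac23}k^2\big)dt\lesssim\cN^2,\qquad\sup_tWk^2\lesssim\va^{-1}\tau^{\frac13}\cN^2 .
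\end{equation}
The second bound follows from the first, from $k\lesssim d$, and from \eqref{trace} with $|I|=\va$.

\subsection{The coefficients and the inflow traces}

Let $\phi_\infty(y)$ solve $\phi_\infty''''=-F$ with $\phi_\infty=\phi_\infty'=0$ at $y=0,2$.

\begin{lemma}\label{coef}
We have
\begin{gather}
\|\mu^{\kappa-\frac12}\nabla^2z\|+\|\mu^{-\frac12}z_{xx}\|+\rho^{-\frac13}\|\nabla z\|+\rho^{-\frac16}\|\nabla z\|_\infty\lesssim D,\label{z}\\
\int W\big(\|\phi-\phi_\infty\|_4^2+\|\va\nabla^3z\|^2+\exp(-t)\|\phi\|_4^2\big)\lesssim Z^2,\label{H4}
\end{gather}
and, for all $t\in[0,T]$,
\begin{equation}\label{sup}
\rho^{\frac15}\|\nabla^3\phi\|+\rho^{-\frac3{10}}\|\nabla^2\phi\|+\rho^{-\frac1{20}}\|\nabla^2\phi\|_\infty+\va^{-\frac7{15}}\|\nabla\phi_x\|+b\lesssim Z .
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{z}, differentiate $z=uq$ and use $|\nabla u|\lesssim1$, Lemma \ref{hardy}, \eqref{H1} and \eqref{prod}.

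Next, $\|\Delta^2(\phi-\phi_\infty)\|=\|\dv(u^2\nabla q)\|\lesssim d$, and $|W_x|\lesssim\va^{1/6}W$. Apply Lemma \ref{bih} to $\phi-(1-\chi(2x))\phi_\infty\in\cH$. The cut-off costs $C\va\|F\|^2\lesssim\cF^2$. This bounds the first term of \eqref{H4}. The other two follow from $\va z=(\phi-\phi_\infty)_x$ and $\int\exp(-t)\|F\|^2\lesssim\cF^2$.

To prove \eqref{sup}, fix $t_0$ and put $\sigma=\rho(t_0)^{1/5}<1$. We claim that, at $t=t_0$,
\begin{equation}\label{claim}
W\|\nabla^3\phi\|^2\lesssim Z^2,\qquad W\|\nabla^3\phi\|_{L^2(m<\sigma/2)}^2\lesssim\sigma^{\frac12-\kappa}Z^2 .
\end{equation}
By \eqref{z}, $\|\nabla^2z\|_{L^2(m<\sigma)}\lesssim\sigma^{1/2-\kappa}D$. For the components $\nabla^2\phi_x=\va\nabla^2z$, the claim therefore follows from \eqref{H4} and \eqref{trace} with $|I|=\va$. In the same way $W\|\nabla\phi_x\|^2\lesssim\va\rho^{1/3}Z^2$. Since $\rho\ge\va$, this gives $\|\nabla\phi_x\|\lesssim\va^{7/15}Z\le\rho^{3/10}Z$.

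It remains to treat $\phi_{yy}$ and $\phi_{yyy}$. Let $\tilde\varphi$ be the image of $\varphi$ under a fixed Sobolev extension operator from $(0,2)$ to $\mathbb R$. By the Fourier transform in $y$,
\begin{equation}\label{par}
\|\tilde\varphi\|_{H^3_y}^2\lesssim\|\varphi\|_{H^2_y}\|\varphi\|_{H^4_y},\qquad\Big|\frac d{dt}\|\tilde\varphi\|_{H^3_y}^2\Big|\lesssim\|\varphi_t\|_{H^2_y}\|\varphi\|_{H^4_y}.
\end{equation}
If $t_0\ge2$, then $\rho\simeq\sigma\simeq1$ and $\|F\|\lesssim\cF$. Applying \eqref{par} to $\phi-\phi_\infty$ on $(t_0-1,t_0)$ gives $\|\phi(t_0)\|_{H^3_y}\lesssim Z$, which suffices.

Let $t_0\le2$. Then $\|\phi_{yy}(t_0)\|\lesssim\int_0^{t_0}D\,dt\lesssim\rho^{3/10}\cN$. On $(0,t_0)$ we have $\rho\simeq t+\tau$. So, if $\varphi(0)=0$, Hardy's inequality in $t$ gives
\[
\int_0^{t_0}W\rho^{-2}\|\varphi\|^2_{H^2_y}dt\lesssim\int_0^{t_0}W\|\varphi_t\|^2_{H^2_y}dt .
\]
Differentiating $W\|\tilde\varphi\|^2_{H^3_y}$ and using \eqref{par}, we obtain
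\[
W\|\varphi\|^2_{H^3_y}\big|_{t=t_0}\lesssim\Big(\int_0^{t_0}W\|\varphi_t\|^2_{H^2_y}dt\Big)^{\frac12}\Big(\int_0^{t_0}W\|\varphi\|^2_{H^4_y}dt\Big)^{\frac12}.
\]
The choice $\varphi=\phi$ gives the first part of \eqref{claim}. For the second part take $\varphi=\chi(m/\sigma)\phi$. Poincar\'e's inequality from the wall and interpolation give
\[
\|\varphi_t\|_{H^2_y}\lesssim\|z_{yy}\|_{L^2(m<\sigma)}\lesssim\sigma^{\frac12-\kappa}D,\qquad\|\varphi\|_{H^4_y}\lesssim\|\phi\|_{H^4_y}+\sigma^{-2}\|\phi\|_{H^2_y}.
\]
As $\sigma^{-2}\le\rho^{-1}$ on $(0,t_0)$, the last term is controlled by Hardy's inequality in $t$. This proves \eqref{claim}.

Finally, $\|\nabla^2\phi\|_\infty^2\lesssim\|\nabla^2\phi\|(\|\nabla^2\phi\|+\|\nabla^3\phi\|)\lesssim\rho^{1/10}Z^2$. Splitting at $m=\sigma/2$ gives
\[
b\lesssim\big(\rho^{\frac16}\sigma^{\frac14-\frac\kappa2}+\rho^{\frac13}\sigma^{-\frac12}\big)\rho^{-\frac15}Z=\big(\rho^{\frac1{60}-\frac\kappa{10}}+\rho^{\frac1{30}}\big)Z\lesssim Z.\qedhere
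\]
\end{proof}

\begin{lemma}\label{inflow}
At $t=0$, where $W^{1/2}=\va^{1/6}=\va/\tau$, we have
\[
W^{\frac12}\|\va z_{xx}\|\lesssim Z,\qquad W^{\frac12}\Big(\frac\va\tau\|q\|+\|q_x\|\Big)\lesssim\va^{\frac1{72}}\cN .
\]
\end{lemma}
\begin{proof}
The first bound is part of \eqref{sup}. Apply \eqref{trace} to $\mu q$ on $I=[0,\min\{\tau,T\}]$, using $q(T)=0$ if $T<\tau$. By \eqref{block},
\[
W\|q\|^2\big|_{t=0}\lesssim\big(1+\tau^{-\frac13}+\va^{-1}\tau^{\frac56}\big)\cN^2\lesssim\va^{-\frac{11}{36}}\cN^2 ,
\]
which is the bound for $q$.

At $t=0$ the condition $z_x=0$ reads $\mu q_x=-\va\lambda q(\mu q)_y$. By the inequalities of Hardy and H\"older,
\[
\|q_x\|\lesssim\va\|\mu^{-\frac14}q\|_\infty\big(\|\mu^{\frac14}q_y\|+\|\mu^{-\frac34}q\|\big)\lesssim\va\|\mu^{\frac14}q_y\|^2\le\va\|\mu^{\frac1{16}}q_y\|^{\frac85}\|\mu q_y\|^{\frac25}.
\]
Since $q_y(T)=0$, we have $\|\mu^{1/16}q_y(0)\|^2\le2\va^{-1}\int\|\mu^{-3/8}q_y\|\|\sqrt\mu q_{xy}\|\lesssim\va^{-1}W(0)^{-1}\cN^2$. Hence $W^{1/2}\|q_x\|\lesssim\va^{1/5-1/6}\cN^2\le\va^{1/72}\cN$ at $t=0$.
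\end{proof}

\subsection{The cubic term}

\begin{lemma}\label{cubic}
$\iint W\mu|u_t||\nabla q|^2\lesssim Z^3$.
\end{lemma}
\begin{proof}
\emph{Step 1: an average of $q$.} Let
\[
Jg(t)=\frac1\tau\int_t^T\exp\Big(\frac{t-s}\tau\Big)g(s)ds,\qquad Q=Jq .
\]
Then $Q-\tau Q_t=q$ and $\nabla Q=J\nabla q$, and $Q,\nabla Q$ vanish at $t=T$. Second derivatives also commute with $J$, except that
$Q_{xx}=Jq_{xx}-\frac\va\tau\exp(\frac{t-T}\tau)q_x(T)$.
By \eqref{block}, the extra term contributes at most $C\va^2\tau^{-1}(Wk^2)(T)\lesssim\cN^2$ to $\int Wd_Q^2$. Since $1\le\rho(t+s)/\rho(t)\le1+Cs/\tau$ for $s\ge0$, the operator $J$ is bounded on $L^2(Wdt)$ and on $L^2(W\rho^{-1}dt)$. Using also the Cauchy-Schwarz inequality and \eqref{block}, we find
\begin{equation}\label{Q}
\int WD_Q^2+\sup_tWe_Q^2\lesssim\cN^2 .
\end{equation}

\emph{Step 2: $q$ is close to $Q$.} Let $r=e_{q-Q}=\tau\|\mu\nabla Q_t\|$. We claim that
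\begin{equation}\label{r}
\int Wr^2\lesssim\tau\va^{-\nu}Z^2 .
\end{equation}
On $(0,\tau)$ this follows from \eqref{block} and \eqref{Q}. For the rest, put $w=(1-\chi(t/\tau))W$ and $p=wQ$. Then $|w^{(j)}|\lesssim\rho^{-j}W$, $d_p\lesssim Wd_Q$, and $p_t$ vanishes on $\p\Omega$. Multiply \eqref{eq} by $p_t$. The source gives $\iint Fp_t=0$. By \eqref{scale} and \eqref{Q}, the convection term is
\begin{align*}
-\iint u^2\nabla q\cdot\nabla p_t&=-\iint wu^2\nabla q\cdot\nabla Q_t+O\Big(\int We\big(\rho^{-1}e_Q+\va\rho^{-2}\|Q\|\big)\Big)\\
&=\tau\iint wu^2|\nabla Q_t|^2+\iint wuu_t|\nabla Q|^2+O(\cN^2).
\end{align*}
In the second line we used $q=Q-\tau Q_t$ and integrated by parts in $t$. Since $u_t=\lambda z_y$, the bounds \eqref{z}, \eqref{H2} and \eqref{Q} give
\[
\iint wu|u_t||\nabla Q|^2\lesssim\int W\rho^{\frac13}D\,e_Qd_Q\lesssim\cN^3 .
\]
For the viscous term we use \eqref{visc} and Lemma \ref{pair} with $h=\va$, and then \eqref{z} and \eqref{H4}:
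\begin{align*}
\Big|\iint\Delta^2\phi\,p_t\Big|&=\Big|\iint\big((\Delta z)_yp_y+(z_{xy})_yp_x-z_{xx}p_{xx}\big)\Big|\\
&\lesssim\int\big(\va^{-\nu}D+\|\va\nabla^3z\|\big)Wd_Q\lesssim\va^{-\nu}Z^2 .
\end{align*}
This proves \eqref{r}.

\emph{Step 3: conclusion.} We have $|u_t|\lesssim\mu|q_y|+|q|$. So, by \eqref{H2},
\[
\int_0^2\mu|u_t||\nabla q|^2dy\lesssim\big(e\|\sqrt\mu\nabla q\|_\infty+\|q\|_\infty k\big)k\lesssim e^{\frac43}d^{\frac23}k\lesssim e^2d .
\]
Where $r\le e_Q$, we have $e\le2e_Q\lesssim\rho^{-1/5}\cN$, and hence $e^2d\lesssim\cN D^2$. These values of $t$ contribute $O(\cN^3)$. Elsewhere $e\le2r$. By \eqref{block} and \eqref{r}, the remaining contribution is at most a constant times
\[
\sup_tk\,\Big(\int Wr^2\Big)^{\frac23}\Big(\int Wd^2\Big)^{\frac13}\lesssim\va^{-\frac12}\tau^{\frac16-\frac15}\,\tau^{\frac23}\va^{-\frac{2\nu}3}Z^3=\va^{\frac1{36}-\frac{2\nu}3}Z^3\le Z^3.\qedhere
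\]
\end{proof}

\subsection{Estimates of lower order}

Since $W$ increases, the identity \eqref{energy} produces a term of the wrong sign. It is bounded by
\[
A_1^2=\int_0^{\min\{T,1\}}W\rho^{-1}e^2dt .
\]
To control $A_1$, we first estimate $G=\phi/\mu$. Let
\[
w_0=W\rho^{-2-2\nu}\exp(-\Lambda t),\qquad\Lambda=4C_*+1,\qquad A_0^2=\int w_0D_G^2 .
\]

\begin{lemma}\label{low0}
$A_0\lesssim\cF+\va^{1/144}Z+Z^2$.
\end{lemma}
\begin{proof}
Put $a=\lambda\phi_y/\mu$. Then $G_t=(1+a)q$, and
\[
u^2\nabla q=\mu^2\nabla G_t+\mathbf n,\qquad\mathbf n=\mu^2\big(a(1+a)\nabla q-q\nabla a\big).
\]
We have $\|a\|_\infty\lesssim\|\nabla^2\phi\|_\infty$ and, by Hardy's inequality, $\|\mu\nabla a\|\lesssim\|\nabla^2\phi\|$. So \eqref{scale} and \eqref{sup} give $\|\mathbf n/\mu\|\lesssim\rho^{11/20}ZD$.

Multiply \eqref{eq} by $-w_0G$ and integrate by parts. Using $e_G=\va\|\mu q\|$ at $t=0$, and $G_x=0$, $\phi_{xx}=\va uq_x$ at $t=T$, we obtain
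\begin{align*}
\int\Big(w_0\fa[\mu,G]-\frac{w_0'}2e_G^2\Big)\le{}&\frac{\va^2w_0}2\|\mu q\|^2\Big|_{t=0}+\ip{(\va w_0u+\va^3w_0')uq_x}{G}\Big|_{t=T}\\
&-\iint w_0FG-\iint w_0\mathbf n\cdot\nabla G-\va\iint w_0'u^2q_xG\\
&-\iint\big(2\va w_0'\nabla\phi_x\cdot\nabla G+\va^2w_0''\phi_{xx}G\big).
\end{align*}
Since $-w_0'\ge(c\rho^{-1}+\Lambda/2)w_0$, the left side is at least $cA_0^2$ by \eqref{coer}.

The inflow term is $O(\va^{1/36-2\nu}\cN^2)$ by Lemma \ref{inflow}. The outflow term obeys the same bound, by \eqref{scale} and
\[
\|G(T)\|\lesssim\int\rho^{\frac13}D\lesssim(1+T)^{\frac12}\rho(T)^{\frac56}W(T)^{-\frac12}\cN .
\]
For the next three terms we use \eqref{scale} and $w_0^{1/2}\le W^{1/2}\rho^{-1-\nu}$:
\begin{gather*}
\iint w_0|FG|\lesssim\|F\|\Big(\int w_0\rho^{\frac23}\Big)^{\frac12}A_0\lesssim\|F\|\rho(T)^{\frac1{30}-\nu}A_0\le\cF A_0,\\
\iint w_0|\mathbf n||\nabla G|\lesssim Z\int w_0\rho^{\frac{21}{20}}DD_G\le Z^2A_0,\\
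\va\iint|w_0'u^2q_xG|\lesssim\va\int w_0\rho^{-\frac16}DD_G\le\va^{\frac1{36}-\nu}\cN A_0 .
\end{gather*}
The last integral in the inequality above is $O(\va^{1/6}A_0^2)$, because $\|\phi\|_2+\|\nabla G\|\lesssim d_G$, and it is absorbed. Since $\frac1{36}-2\nu>\frac1{72}$, the lemma follows.
\end{proof}

\begin{lemma}\label{low1}
For $0<\theta\le1$, we have $A_1^2\lesssim\theta^{-\nu}A_0Z+\cF Z+(\theta+\va^{1/72})Z^2$.
\end{lemma}
\begin{proof}
Multiply \eqref{eq} by $-w_1q$, where $w_1=W\rho^{-1}\exp(-\Lambda t)$. This gives
\begin{align*}
\iint w_1u^2|\nabla q|^2={}&\iint w_1\phi_{yyy}q_y-\iint w_1Fq\\
&+\va\iint\big(2w_1z_{xy}q_y+z_{xx}(w_1q)_x-w_1'u^2qq_x\big)+\va w_1\ip{\va z_{xx}-\mu^2q_x}q\Big|_{t=0}.
\end{align*}
The second line is $O(\va^{1/72}Z^2)$ by \eqref{scale}, \eqref{z} and Lemma \ref{inflow}. The source term is bounded by $C\|F\|\int w_1\rho^{1/3}D\lesssim\|F\|\rho(T)^{1/30}\cN\le\cF Z$.

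For the first term, note that $\|\mu^{\kappa-1/2}\phi_{yy}\|\lesssim d_G$ by Lemma \ref{hardy}. Lemma \ref{pair} with $h=\theta\rho(t)$, together with \eqref{H4}, gives
\[
\Big|\iint w_1\phi_{yyy}q_y\Big|\lesssim\int w_1\big((\theta\rho)^{-\nu}d_G+\theta\rho\|\phi\|_4\big)d\lesssim\theta^{-\nu}A_0Z+\theta Z^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

Fix a smooth nonincreasing $\zeta$ with $\zeta=2$ on $(-\infty,-1]$, $\zeta=1$ on $[2,\infty)$ and $\zeta'<0$ on $[0,1]$. For $t_0\in[0,T]$ we use \eqref{energy} with
\[
w(t)=W(t)\,\zeta\big((t-t_0)/\tau\big).
\]
The left side of \eqref{energy} equals $-w(0)\ip F{q(0)}$. By Lemma \ref{inflow} it is bounded by $C\va^{1/72}\|F\|\cN\lesssim\cF Z$, since $\va^{1/72}=\tau^{1/60}$. The same lemma gives $|R_2|\lesssim\va^{1/72}Z^2$.

The first term of $R_1$ is $O(\va^{1/36}\cN^2)$. Indeed, on $[t_0-\tau,t_0+2\tau]$ we use $|w''|\lesssim\tau^{-2}W$ and \eqref{block}, and elsewhere we use $|w''|\lesssim\rho^{-2}W$ and \eqref{scale}. The other two terms of $R_1$ are $O(\va^{1/6}\cN^2)$ by \eqref{z}. The cubic term is $O(Z^3)$ by Lemma \ref{cubic}.

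Since $T\le1$ or $C_*=0$, and $b\le\eta$, the bound \eqref{coer} gives
\[
\int w\,\fa[u,q]\ge c\int Wd^2-CA_1^2-C\eta\cN^2 .
\]
Since $W'=0$ for $t\ge1$, we also have
\[
-\frac12\iint w'u^2(3q_x^2+q_y^2)\ge\frac c\tau\int_{t_0}^{\min\{t_0+\tau,T\}}We^2dt-CA_1^2 .
\]
The two boundary terms in $\cN^2$ appear in \eqref{energy} with the good sign, and $\int W\rho^{-1}e^2\lesssim A_1^2+\int Wd^2$. Taking the supremum over $t_0$ and using $Z\le2\eta$, we conclude that
\[
Z^2\lesssim A_1^2+\cF Z+(\eta+\va^{\frac1{72}})Z^2 .
\]
Lemmas \ref{low0} and \ref{low1} now give
\[
Z^2\le C\theta^{-\nu}\cF Z+C\big(\theta+\theta^{-\nu}(\eta+\va^{\frac1{144}})\big)Z^2 .
\]
Choose $\theta$ small, and then $\eta$ and $\va_0$ small. It follows that $Z\lesssim\cF$, and \eqref{sup} gives $\cS\lesssim\cF$.\qed

\section{Proof of the main theorems}

\noindent\textbf{Proof of Theorem \ref{main.1}.}

\emph{Step I: existence.} If $\alpha_0$ is small, then in both cases the standing assumptions of Section 3 hold, $\va\le\va_0$, and $\cF\le\min\{\eta,\eta/(2C)\}$, with the constants of Theorem \ref{apriori}. Indeed, $\rho(T)$ is small in case (a), and $\|\mu'''\|$ is small in case (b). By \eqref{quot} and Theorem \ref{apriori}, every solution of
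\begin{equation}\label{hom}
\cL\phi+\lambda B(\phi,\phi)=\lambda\mu''',\qquad\lambda\in[0,1],
\end{equation}
with $\cS\le\eta$ satisfies $\cS\le\eta/2$. By \eqref{H4}, it also satisfies $\|\phi\|_{H^4(\Omega)}\le R/2$ for some $R=R(\va,L,\mu)>0$.

For $\lambda=0$ the quantity $\cS$ is a norm on $\cH$. A nonzero element of the kernel of $\cL$ could be normalized so that $\cS=\eta$, which is impossible. Since $\cL$ is a compact perturbation of $-\Delta^2$, Lemma \ref{bih} shows that $\cL:\cH\to L^2(\Omega)$ is an isomorphism.

The map $\mathcal K_\lambda(\phi)=\lambda\cL^{-1}(\mu'''-B(\phi,\phi))$ is continuous and compact on $[0,1]\times\cH$, because $H^4$ embeds compactly in $H^3$. Its fixed points are the solutions of \eqref{hom}. It has none on the relative boundary of the bounded, relatively open set
\[
\mathcal O=\{(\lambda,\phi)\in[0,1]\times\cH:\ \cS<\eta,\ \|\phi\|_{H^4(\Omega)}<R\}.
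\]
By homotopy invariance, the Leray-Schauder degree of $\mathrm{Id}-\mathcal K_\lambda$ on the slice $\mathcal O_\lambda$ does not depend on $\lambda$. It equals one at $\lambda=0$. Hence \eqref{hom} has a solution for $\lambda=1$, and this solution satisfies $Z\lesssim\cF$.

\emph{Step II: the bounds.} Since $T\ge\va$, we have $\rho(T)\lesssim\ell^{5/6}$. By \eqref{sup},
\[
\|\nabla^2\phi\|_\infty\lesssim\rho(T)^{\frac1{20}+\frac1{60}}\|\mu'''\|\lesssim\ell^{\frac1{18}}\|\mu'''\|,\qquad\|\phi_x\|_\infty\lesssim\va^{\frac7{15}}\|\mu'''\|.
\]
For $t\le1$, \eqref{z} gives $\|\phi_y(t)\|_\infty\lesssim\int_0^t\rho^{1/6}D\,ds\lesssim t^{7/15}\cN$. For $t\ge1$ we use the bound on $\nabla^2\phi$. This proves \eqref{est1}. Finally, $U_\mu=\mu+\phi_\infty'$. So \eqref{est2} follows from \eqref{H4} on $\{t\ge1\}$, and from \eqref{est1} and $\|\phi_\infty'\|\lesssim\|\mu'''\|$ on $\{t\le1\}$.\qed

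\bigskip\noindent\textbf{Proof of Theorem \ref{main.2}.}
If $\va_nL_n\to0$, Theorem \ref{main.1}(a) provides the solutions for all large $n$. Conversely, suppose that $|\bu_n-\bu_0|_{C^1}\to0$, while $\va_nL_n\ge c>0$ along a subsequence. Write $\bu_n=(u_n,v_n)$, and let
\[
\psi_n=\int_0^yu_n\,dy',\qquad\Psi=\int_0^y\mu\,dy',\qquad\omega_n=\Delta\psi_n .
\]
Take $\zeta\in C_c^\infty(0,\Psi(2))$ and $w\in C_c^\infty(0,c)$ with $\int_0^cw\,dt=1$. Test the equation $\bu_n\cdot\nabla\omega_n=\va_n\Delta\omega_n$ with $\zeta(\psi_n)w(t)$, which has compact support. Since $\bu_n\cdot\nabla\psi_n=0$, division by $\va_n$ gives
\[
-\iint\omega_nu_n\zeta(\psi_n)w'=\iint\omega_n\Delta\big(\zeta(\psi_n)w\big).
\]
We have $|\psi_n-\Psi|_{C^2}\to0$. So the left side tends to zero, and the right side tends to $\ip{\mu'}{(\zeta(\Psi))''}=\ip{\mu'''}{\zeta(\Psi)}$. As $\zeta$ is arbitrary and $\Psi'>0$ in $(0,2)$, we get $\mu'''\equiv0$, a contradiction.\qed

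\bigskip\noindent\textbf{Proof of Theorem \ref{main.3}.}
In this proof constants may depend on $L$ and $\gamma$, so that $T\simeq\va$. We take $\lambda=0$ in \eqref{defq}, so $q=\phi_t/\mu$, and we put
\[
[\phi]^2=\int\big(d^2+\va^{-1}e^2+\|\phi\|_4^2\big)+\|\mu q_y(0)\|^2 .
\]
Then $\va[\phi]\simeq\|(\phi_y,-\phi_x)\|_{\mathcal X}$. Since $q(T)=0$, the Hardy inequality in \eqref{trace} gives
\begin{equation}\label{poin}
\int\|q\|^2\lesssim\int e^2,\qquad\|q(0)\|^2\lesssim\|\mu q_y(0)\|^2+\va^{-1}\int e^2 .
\end{equation}

\emph{Step I: the linear estimate.} Let $\cL\phi=g$. Lemma \ref{bih} and \eqref{trace} give
\[
\int\|\phi\|_4^2+\|\va z_{xx}(0)\|^2\lesssim\int(d^2+\|g\|^2).
\]
Use \eqref{energy} with $w=1-\beta t/T$, where $0<\beta\le\frac12$. Now $u_t=0$, $w''=0$ and $q_x(0)=0$. By \eqref{coer},
\begin{multline*}
c\int d^2+\Big(\frac{\beta}{2T}-C_*\Big)\int e^2+\frac12\|\mu q_y(0)\|^2\\
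\le\Big|\iint g(wq)_t\Big|+C\beta\int d^2+C\beta\|\va z_{xx}(0)\|\|q(0)\| .
\end{multline*}
The last term is at most $\frac c2\int(d^2+\|g\|^2)+C\beta^2\|q(0)\|^2$. Fix $\beta$ small and use \eqref{poin}. For small $\va$ we obtain
\begin{equation}\label{lin}
[\phi]^2\lesssim\Big|\iint g(wq)_t\Big|+\int\|g\|^2 .
\end{equation}
In particular $\cL$ is injective, and hence invertible. Integrating by parts in $t$ and using \eqref{poin}, we get
\begin{equation}\label{lin2}
[\cL^{-1}g]\lesssim\|g\|_{L^2(\Omega)}+\|g_x\|_{L^2(\Omega)} .
\end{equation}

\emph{Step II: the bilinear estimate.} Let $[\phi]\le1$. Lemma \ref{hardy} with $\delta=\va^{1/3}$ gives
\[
\|\mu^{\gamma-\frac12}\nabla^2\phi_t\|_{L^2_tL^2_y}\lesssim1,\qquad\|\mu^{-\frac12-\gamma}\nabla\phi_t\|_{L^2_tL^\infty_y}\lesssim\va^{\frac16-\frac\gamma3}.
\]
Also $\|\nabla\phi_t\|_{L^2_tL^2_y}\lesssim\va^{1/2}$ by \eqref{poin}. Each component of $\nabla\phi$ and $\nabla^2\phi$ vanishes at $t=0$ or at $t=T$. Integrating in $t$, we find for every $t$
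\begin{equation}\label{fixsup}
\|\mu^{\gamma-\frac12}\nabla^2\phi\|\lesssim\va^{\frac12},\qquad\|\mu^{-\frac12-\gamma}\nabla\phi\|_\infty\lesssim\va^{\frac23-\frac\gamma3},\qquad\|\nabla\phi\|\lesssim\va .
\end{equation}
Interpolation between $H^2(\Omega)$ and $H^4(\Omega)$ gives $\int\|\nabla^3\phi\|^2\lesssim\va$.

Now let $[\phi_1],[\phi_2]\le1$. We have $B(\phi_1,\phi_2)=\dv\mathbf n$ with $\mathbf n=\va^{-1}(\phi_{1y}\nabla\phi_{2x}-\phi_{2x}\nabla\phi_{1y})$. The bounds above yield
\[
\|\mathbf n_t/\mu\|_{L^2_tL^2_y}\lesssim\va^{-\frac13-\frac\gamma3},\qquad\|B(\phi_1,\phi_2)\|_{L^2_tL^2_y}\lesssim\va^{\frac16-\frac\gamma3}.
\]
Let $\phi=\cL^{-1}B(\phi_1,\phi_2)$. The second component of $\mathbf n$ vanishes at $t=0$. Hence, as in \eqref{visc},
\[
\iint\dv\mathbf n\,(wq)_t=\iint\mathbf n_t\cdot\nabla(wq).
\]
Since $\|\mu\nabla(wq)\|_{L^2_tL^2_y}\lesssim\va^{1/2}[\phi]$, the estimate \eqref{lin} and homogeneity give
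\begin{equation}\label{bil}
[\cL^{-1}B(\phi_1,\phi_2)]\lesssim\va^{\frac16-\frac\gamma3}[\phi_1][\phi_2]\qquad\text{for all }\phi_1,\phi_2\in\cH .
\end{equation}

\emph{Step III: conclusion.} Let $g$ be the right side of \eqref{vort}. By \eqref{lin2}, $[\cL^{-1}g]\lesssim M/\va\lesssim\va^{-1/6+\gamma}$. By \eqref{bil}, for small $\va$ the map $\phi\mapsto\cL^{-1}(g-B(\phi,\phi))$ is a contraction of the ball $\|(\phi_y,-\phi_x)\|_{\mathcal X}\le\va^{5/6+\gamma/2}$ into itself, with Lipschitz constant $O(\va^{\gamma/6})$. Its unique fixed point satisfies $[\phi]\lesssim M/\va$. The bound \eqref{est3} follows from the definition of $[\phi]$, from \eqref{fixsup}, and from interpolation.

For the lower bound, test \eqref{vort} with a fixed $\zeta\in C_c^\infty(\Omega)$ such that $\int_\Omega\mu'''\zeta\,dxdy\ne0$. Write the convection term of \eqref{NS} as $\dv(\bu^\va\otimes\bu^\va)$ and move the derivatives onto $\zeta$. This gives $\va\lesssim\|\bu^\va-\bu_0\|_{L^2(\Omega)}+\|\bu^\va-\bu_0\|_{L^2(\Omega)}^2$, which completes the proof.\qed

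\end{document}
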